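# Existence of group-valued momentum maps for actions of automorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diez and Ratiu constructed a group-valued momentum map for the action of bundle automorphisms on the sections of a symplectic fiber bundle. They assume that the fiber has an equivariant momentum map and an equivariant prequantization. We replace these assumptions by a necessary and sufficient condition: the areas and fluxes of twisted tori in the fiber must generate discrete groups. The fiber need not be Hamiltonian or prequantizable, and the structure group may be its whole symplectomorphism group. In particular, the group of all automorphisms of any symplectic fiber bundle with closed integral fiber has an equivariant group-valued momentum map. Over a symplectic base, prequantizability of the base is replaced by a sharp condition on the Lefschetz map, which every Kähler manifold satisfies. We also determine when a classical momentum map exists. For diffeomorphism groups acting on mapping spaces, the condition is necessary for every dual group, Abelian or not.

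## 1 Introduction

Many basic objects of differential geometry and fluid dynamics are momentum maps for infinite-dimensional groups. The curvature of a connection [AB83], the scalar curvature of a Kähler metric [Fuj92] and the Clebsch representation of an ideal fluid [MW83] are standard examples. In each case the phase space consists of the sections of a bundle with symplectic fibers. Topological obstructions appear as soon as the group moves the base. They are usually avoided by a cohomological assumption [Don99] or by passing to an exact subgroup [GBV12, GBTV13, AGG18].

Diez and Ratiu [DR20] treated the full group by letting the momentum map take values in a Lie group. Let $P\to M$ be a principal $G$-bundle over a closed manifold with volume form $\mu$. Let $G$ act symplectically on $(N,\omega)$, and let $\mathcal F$ be the space of sections of $F=P\times_GN$. Their main theorem gives an equivariant group-valued momentum map for the group $\mathrm{Aut}_\mu(P)$ of automorphisms preserving $\mu$, provided that $N$ has an equivariant momentum map and a $G$-equivariant prequantization. For a symplectic base $(M,\sigma)$ and the group $\mathrm{Aut}_\sigma(P)$, they also assume that $\sigma$ is prequantizable. They observe that integral periods may be weakened to discrete periods. They leave open non-equivariant fibers, the group of all automorphisms of $F$, and the minimal conditions for a classical momentum map. Later work treats contractible phase spaces [DR24] and reduction [DRu24]. We know of no result that removes these hypotheses for a general fiber.

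*Our first aim is to replace the hypotheses on the fiber by a condition that is necessary and sufficient.* For $g\in G$, consider the cylinders in $N$ whose two boundary loops differ by $g$. Their areas and the fluxes of their boundary loops generate a subgroup $\Pi_g\subset\mathbb R\times\mathfrak g^*$. Suppose that $b_1(M)>0$. Theorem 3.4 states that $\mathrm{Aut}_\mu(P)$ has a momentum map with values in an Abelian dual group, for every $P$, if and only if all $\Pi_g$ are discrete. The momentum map can then be chosen equivariant. Classical momentum maps exist for every $P$ if and only if all $\Pi_g$ vanish.

*Our second aim is to settle the same question for the group of all automorphisms of $F$, and over a symplectic base.* This is done in Corollary 3.7 and Theorem 3.8. The base enters only through the Lefschetz map
$$L:H^1(M;\mathbb R)\to H^{2n-1}(M;\mathbb R),\qquad a\mapsto a\cup[\sigma]^{n-1},\qquad \dim M=2n.$$

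The mechanism is visible when $G$ is trivial and $\mathcal F=C^\infty(M,N)$. A loop in $\mathcal F$ and a loop in $M$ together sweep out a torus in $N$. Let $\mathcal T\subset\mathbb R$ be generated by the areas of tori in $N$. We show that the obstruction for $\mathrm{Diff}_\mu(M)$ is exactly the subgroup $\mathcal T\cdot H^1(M;\mathbb Z)$ of $H^1(M;\mathbb R)$. The areas of surfaces of higher genus play no role.

The table compares the results for $b_1(M)>0$. Here $\mathrm{Hol}\subset\mathfrak g^*$ is the group of fluxes of loops in $N$, and the conditions refer to existence for all bundles.

| Group | Assumed in [DR20] | Necessary and sufficient |
|---|---|---|
| $\mathrm{Diff}_\mu(M)$ on $C^\infty(M,N)$ | $\omega$ integral | $\mathcal T$ discrete |
| $\mathrm{Aut}_\mu(P)$ | equivariant momentum map and prequantization | all $\Pi_g$ discrete |
| $\mathrm{Aut}_\sigma(P)$, $\pi_0G$ finite | the same, and $\sigma$ integral | $\mathrm{Hol}$ and $\mathcal T\cdot L H^1(M;\mathbb Z)$ discrete |
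| all automorphisms of $F$, $N$ closed | not treated | all $\Pi_g$ discrete (true if $\omega$ is integral) |

That a period group governs the existence of a momentum map is classical [CDM88, OR04, IZ10]; see also [DR20, §2.4]. Our contribution is its determination in terms of the fiber. For $M=S^1$ the momentum map is the symplectic action, see for example [Byk12]. Its periods on tori are familiar from Floer theory and also occur in [IZ26]. Our use of the components of $\mathcal F$ to obtain equivariance has a precedent in [GBV12].

Two limitations should be stated. First, the condition on the fiber characterizes existence for all $P$. For a single bundle the criterion is the discreteness of an explicit subgroup of a finite-dimensional space, which we compute in closed form only for trivial bundles and bundles over the circle. Second, for $\mathrm{Aut}_\mu(P)$ necessity refers to Abelian dual groups. Theorem 3.10 removes this restriction for diffeomorphism groups and, among regular dual groups, for simply connected fibers. Example 3.11 shows that it cannot be removed in general.

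**Structure of the paper.** Section 2 gives the abstract criterion and constructs a universal equivariant momentum map. Section 3 computes the periods for symplectic fiber bundles and proves the main results. Section 4 contains applications. The appendix records conventions and the facts about Lie groups that we use.

## 2 Group-Valued Momentum Maps

### 2.1 Dual groups and periods

Let $(\mathcal F,\Omega)$ be a weakly symplectic Fréchet manifold, not necessarily connected. Let a group $\mathcal A$ with Lie algebra $\mathfrak a$ act symplectically on it. We use only this action, the symplectic vector fields $Y^*$ for $Y\in\mathfrak a$, and the adjoint action relating the two. A Lie group structure on $\mathcal A$ is not needed.

**Definition 2.1** (following [DR20, §§2.3, 2.5]). A *dual group* is a Lie group $H$ whose Lie algebra $\mathfrak h$ is in weakly non-degenerate duality $\kappa$ with $\mathfrak a$, each $\kappa(Y,\cdot)$ being continuous. A *momentum map* is a smooth map $J:\mathcal F\to H$ such that
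$$Y^*\lrcorner\,\Omega+\kappa(Y,\delta J)=0,\qquad Y\in\mathfrak a. \tag{2.1}$$
It is *classical* if $H$ is a vector space.

By an *Abelian dual group* we mean a commutative one whose identity component is $\mathfrak h/\Gamma$, with $\mathfrak h$ Mackey complete and $\Gamma$ discrete. These are the regular Abelian Lie groups [MT99]. In this case $J$ is *equivariant* if it intertwines the action on $\mathcal F$ with an action on $H$ by Lie group automorphisms whose derivative is the coadjoint action.

We regard $\mathfrak h$ as a space of functionals on $\mathfrak a$. Then (2.1) reads $\delta J=\alpha$, where
$$\alpha_\phi(Z)(Y)=-\Omega_\phi(Y^*,Z).$$
We assume that $\alpha$ is a smooth $1$-form with values in a sequentially complete locally convex space $E$ in duality with $\mathfrak a$, on which $\mathcal A$ acts coadjointly by continuous operators. Since the action is symplectic, $\alpha$ is closed and equivariant. The *period group* $\Lambda\subset E$ is generated by the integrals of $\alpha$ over the loops in all components of $\mathcal F$.

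### 2.2 Existence and equivariance

**Proposition 2.2.** *Suppose that $\Lambda$ spans a finite-dimensional space. The following are equivalent:*

1. *There is a momentum map with values in an Abelian dual group.*
2. *There is an equivariant momentum map with values in an Abelian dual group.*
3. *$\Lambda$ is discrete.*

*A classical momentum map exists if and only if $\Lambda=0$.*

*If $\Lambda$ is discrete, there is a canonical equivariant momentum map $J:\mathcal F\to\mathcal A^*$, where*
$$0\to E/\Lambda\to\mathcal A^*\to\mathbb Z[\pi_0\mathcal F]\to0.$$
*Every momentum map $J'$ into an Abelian dual group with Lie algebra $E$ equals $\rho\circ J$ for a homomorphism $\rho$ inducing the identity of $E$. If $J'$ is equivariant, so is $\rho$.*

*Proof.* Clearly (2) implies (1). Assume (1), with momentum map $J'$, and let $\gamma$ be a loop in $\mathcal F$. The curve $J'(\gamma_0)^{-1}J'(\gamma_s)$ lifts to a curve in $\mathfrak h$ from $0$ to an element of $\Gamma$. By (2.1), this element is the functional $\oint_\gamma\alpha$. Thus $\Lambda\subset\Gamma$. A finite-dimensional space has only one Hausdorff vector topology, so $\Lambda$ is discrete. It vanishes if $J'$ is classical.

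Assume (3), and choose a point $\phi_i$ in each component of $\mathcal F$. By the Poincaré lemma, $I(\phi)=\int_{\phi_i}^\phi\alpha$ is a smooth map $\mathcal F\to E/\Lambda$ with $\delta I=\alpha$. If $\Lambda=0$, it is a classical momentum map.

Let $\mathbb Z[\mathcal F]$ be the free Abelian group on symbols $\langle\phi\rangle$. Set
$$\mathcal A^*=(E\oplus\mathbb Z[\mathcal F])/R,\qquad J(\phi)=\langle\phi\rangle,$$
where $R$ is generated by the elements $\int_\gamma\alpha+\langle\gamma_0\rangle-\langle\gamma_1\rangle$ for all paths $\gamma$. The assignments $\eta\mapsto(\eta,0)$ and $\langle\phi\rangle\mapsto(I(\phi),[\phi])$ define a homomorphism
$$\mathcal A^*\to E/\Lambda\times\mathbb Z[\pi_0\mathcal F].$$
Its inverse is determined by $(\eta,0)\mapsto\eta$ and $(0,[\phi_i])\mapsto\langle\phi_i\rangle$, which is well defined because $\Lambda\subset R$. Hence $\mathcal A^*$ is an Abelian dual group, and $J$ is a momentum map with first component $I$.

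The group $\mathcal A$ acts coadjointly on $E$ and permutes the symbols $\langle\phi\rangle$. This action preserves $R$ because $\alpha$ is equivariant. It therefore descends to $\mathcal A^*$, where it induces the coadjoint action on the identity component. The map $J$ is equivariant by construction.

Finally, put $\rho(\eta)=\exp\eta$ and $\rho\langle\phi\rangle=J'(\phi)$. This kills $R$ because $\delta J'=\alpha$, and it has the stated properties. ∎

**Remark 2.3.** The action of $\psi\in\mathcal A$ sends $\eta+\sum k_i\langle\phi_i\rangle$ to $\psi\cdot\eta+\sum k_iJ(\psi\cdot\phi_i)$. It is thus jointly smooth whenever $\mathcal A$ is a Lie group acting smoothly on $\mathcal F$ and on $E$. In the terminology of [DR20], it is a standard coconjugation action.

## 3 Global Analysis of Symplectic Fiber Bundles

### 3.1 The action on the space of sections

Throughout, $(M,\mu)$ is a closed connected manifold with volume form, and $(N,\omega)$ is a connected symplectic manifold. Both have finite positive dimension. We treat two cases together:

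- **(a)** $G$ is a finite-dimensional Lie group acting symplectically on $N$;
- **(b)** $N$ is closed and $G=\mathrm{Diff}_\omega(N)$, a Fréchet Lie group [KM97, 43.12].

Let $P\to M$ be a principal $G$-bundle and $F=P\times_GN$. In case (b), every symplectic fiber bundle with fiber $N$ has this form, with $P$ the bundle of symplectomorphisms $N\to F_m$. Then $\mathrm{Aut}_\mu(P)$ is the group $\mathrm{Aut}_{\mu,\omega}(F)$ of all automorphisms of $F$ that preserve $\mu$ and the fiberwise symplectic structure.

We view a section of $F$ as a map $\phi:P\to N$ with $\phi(pg)=g^{-1}\phi(p)$. The space $\mathcal F$ of sections carries the symplectic form
$$\Omega_\phi(Z_1,Z_2)=\int_M\omega(Z_1,Z_2)\,\mu,$$
see [DR20, §3.1]. Automorphisms act by $\psi\cdot\phi=\phi\circ\psi^{-1}$. The Lie algebra $\mathfrak{aut}_\mu(P)$ consists of the $G$-invariant vector fields on $P$ covering divergence-free vector fields, and $Y^*_\phi=-d\phi(Y)$.

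A $G$-invariant $1$-form $\beta$ on $P$ defines the functional $Y\mapsto\int_M\beta(Y)\mu$. With this identification,
$$\alpha_\phi(Z)=-\omega\bigl(Z,d\phi(\cdot)\bigr). \tag{3.1}$$
This formula involves neither a connection nor a momentum map on the fiber.

In case (a), let $E$ be the Fréchet space of invariant $1$-forms modulo the annihilator of $\mathfrak a$. For $\mathfrak a=\mathfrak{aut}_\mu(P)$, a connection identifies $E$ with $\Gamma(\mathrm{Ad}^*P)\times\Omega^1(M)/d\Omega^0(M)$, the dual used in [DR20].

In case (b), let $E$ be the continuous dual of the Fréchet space $\mathfrak a$, with the weak-$*$ topology. It is sequentially complete by the Banach–Steinhaus theorem. The form $\alpha$ is smooth because $\alpha_\phi(Z)(Y)$ is jointly smooth and linear in $Y$. In this case we do not claim joint smoothness of the coadjoint action. The weak-$*$ dual also serves for any other Fréchet Lie group acting through $\mathrm{Aut}_\mu(P)$.

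### 3.2 Periods and twisted tori

**Definition 3.1.** The *flux* of a loop $\ell$ in $N$ is the functional $\mathrm{fl}(\ell)(\xi)=\oint_\ell\xi^*\lrcorner\,\omega$ on $\mathfrak g$. The fluxes form a group $\mathrm{Hol}\subset\mathfrak g^*$.

For $g\in G$, a *$g$-twisted torus* is a smooth map $u:S^1\times[0,1]\to N$ with $u(s,1)=g\cdot u(s,0)$. Its *period* is
$$\Bigl(\int u^*\omega,\ \mathrm{fl}\bigl(u(\cdot,0)\bigr)\Bigr)\in\mathbb R\times\mathfrak g^*.$$
Let $\Pi_g$ be the group generated by these periods. Let $\mathcal T\subset\mathbb R$ be the group generated by the areas of smooth maps $T^2\to N$.

In both cases (a) and (b), $\mathrm{Hol}$ spans a finite-dimensional space. It vanishes exactly when the action on $N$ has a momentum map, not necessarily equivariant. For a subgroup $B$ of a real vector space, $\mathcal T\cdot B$ denotes the group generated by the products $\tau b$ with $\tau\in\mathcal T$ and $b\in B$.

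Let $H^1_{\rm inv}(P)$ be the space of closed invariant $1$-forms on $P$ modulo $d\Omega^0(M)$. Fix $p_0\in P$, and define $\nu(\beta)\in\mathfrak g^*$ by $\nu(\beta)(\xi)=\beta(p_0\cdot\xi)$. For a loop $\gamma$ in $\mathcal F$, put
$$\beta_\gamma=\oint\omega\bigl(\partial_s\gamma_s,\,d\gamma_s(\cdot)\bigr)\,ds.$$

**Lemma 3.2.**

1. *The space $H^1_{\rm inv}(P)$ embeds in the dual of $\mathfrak{aut}_\mu(P)$, and the kernel of $\nu$ on it is $H^1(M;\mathbb R)$.*
2. *The forms $\beta_\gamma$ are closed and invariant. Their classes generate the period group $\Lambda(P)$ of $\mathrm{Aut}_\mu(P)$.*
3. *We have $\nu(\beta_\gamma)=\mathrm{fl}(s\mapsto\gamma_s(p_0))$. If $c$ is a path from $p_0$ to $p_0g^{-1}$, then $\bigl(\int_c\beta_\gamma,\nu(\beta_\gamma)\bigr)$ is the period of the $g$-twisted torus $u(s,t)=\gamma_s(c(t))$.*

*Proof.* (1) Let $\beta$ be closed and invariant, and suppose that it annihilates $\mathfrak{aut}_\mu(P)$. Testing with vertical vector fields shows that $\beta$ is the pull-back of a form on $M$. Every divergence-free vector field lifts to $P$ by means of a connection, so this form is exact by Poincaré duality. Conversely, exact forms on $M$ annihilate $\mathfrak{aut}_\mu(P)$.

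Now suppose that $\nu(\beta)=0$. By Cartan's formula, the function $p\mapsto\beta(p\cdot\xi)$ is locally constant, so it vanishes on the component of $p_0$. This component meets every fiber because $M$ is connected. By invariance, $\beta$ vanishes on all vertical vectors, and hence comes from $M$.

(2) The form $\beta_\gamma$ is the fiber integral of the closed invariant form $\gamma^*\omega$ on $S^1\times P$. By (3.1), $\oint_\gamma\alpha=-\beta_\gamma$.

(3) Equivariance gives $d\gamma_s(p_0\cdot\xi)=-\xi^*$, which proves the first assertion. It also gives $u(s,1)=g\cdot u(s,0)$. Finally, $\int_c\beta_\gamma=\iint\omega(\partial_su,\partial_tu)\,ds\,dt$. ∎

We can now bound the period group from both sides.

**Proposition 3.3.**

1. *Let $b=b_1(M)$. For every $P$ there are $g_1,\dots,g_b\in G$ and an injective linear map on $H^1_{\rm inv}(P)$ that sends $\Lambda(P)$ into $\mathrm{Hol}\times\Pi_{g_1}\times\dots\times\Pi_{g_b}$.*
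2. *If $b>0$, then for every $g\in G$ there is a bundle $P$ such that $\Lambda(P)$ contains the image of $\Pi_g$ under an injective linear map on its span.*
3. *For the trivial bundle, $\Lambda(M\times G)=\bigl(\mathcal T\cdot H^1(M;\mathbb Z)\bigr)\times\mathrm{Hol}$.*
4. *If $G$ has $k<\infty$ components, then $\Lambda(P)\cap H^1(M;\mathbb R)\subset\frac1k\,\mathcal T\cdot H^1(M;\mathbb Z)$ for every $P$.*

*Proof.* (1) Choose based loops forming a basis of $H_1(M;\mathbb R)$, and lift them to paths $c_i$ from $p_0$ to $p_0g_i^{-1}$. Send $\beta$ to $\nu(\beta)$ together with the pairs $\bigl(\int_{c_i}\beta,\nu(\beta)\bigr)$. This map is injective by Lemma 3.2(1). It has the required image by Lemma 3.2(3).

(2) Let $P_g\to S^1$ be the quotient of $\mathbb R\times G$ by $(t,h)\mapsto(t+1,gh)$. Its sections are the maps $[t,h]\mapsto h^{-1}x(t)$, where $x:\mathbb R\to N$ satisfies $x(t+1)=g\cdot x(t)$. The path $c(t)=[t,e]$ joins $p_0=[0,e]$ to $p_0g^{-1}$.

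Any $g$-twisted torus can be reparametrized, without changing its period, so that it is independent of $t$ near $t=0$ and $t=1$. It then extends to a smooth loop of such maps $x$. Thus the injective linear map $\beta\mapsto\bigl(\int_c\beta,\nu(\beta)\bigr)$ sends $\Lambda(P_g)$ onto $\Pi_g$.

Choose $a:M\to S^1$ having degree one on some loop, and put $P=a^*P_g$, with compatible base points. Pull-back $H^1_{\rm inv}(P_g)\to H^1_{\rm inv}(P)$ preserves $\nu$ and is injective on $H^1(S^1;\mathbb R)$. Hence it is injective. Pulling back loops of sections shows that it sends $\Lambda(P_g)$ into $\Lambda(P)$.

(3) We identify $\beta$ with the pair $([\beta|_{M\times\{e\}}],\nu(\beta))$. Lemma 3.2(3), applied to closed loops $c$, places $\Lambda$ in $\mathrm{Hom}(H_1(M;\mathbb Z),\mathcal T)\times\mathrm{Hol}$. The first factor equals $\mathcal T\cdot H^1(M;\mathbb Z)$.

Conversely, take $u:T^2\to N$ and $a:M\to S^1$. The loop $\gamma_s=u(s,a(\cdot))$ contributes
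$$\Bigl(\bigl({\textstyle\int} u^*\omega\bigr)[a],\ \mathrm{fl}\bigl(u(\cdot,0)\bigr)\Bigr).$$
Loops of constant maps contribute all of $\{0\}\times\mathrm{Hol}$. These elements generate the product.

(4) For a based loop $c$ in $M$, the $k$-fold iterate lifts to a closed loop in $P$. By Lemma 3.2(3), every element of $\Lambda(P)$ has integral in $\mathcal T$ over that loop. If the element is a class $\beta\in H^1(M;\mathbb R)$, this says that $k\int_c\beta\in\mathcal T$. ∎

### 3.3 Momentum map for volume-preserving automorphisms

By Proposition 3.3(1), $\Lambda(P)$ spans a finite-dimensional space, so Proposition 2.2 applies. We will repeatedly use the following observation.

> **(D)** Let $\Lambda$ be a subgroup of a finite-dimensional vector space, and let $f$ be a linear map on that space. If $f(\Lambda)$ and $\Lambda\cap\ker f$ are discrete, then so is $\Lambda$.

Indeed, a null sequence in $\Lambda$ lies eventually in $\ker f$, and is then eventually zero.

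**Theorem 3.4** (Existence in the volume-preserving case). *Let $(M,\mu)$, $(N,\omega)$ and $G$ be as in Section 3.1.*

1. *For a given $P$, the action of $\mathrm{Aut}_\mu(P)$ on $\mathcal F$ has a momentum map with values in an Abelian dual group if and only if $\Lambda(P)$ is discrete. It then has the equivariant momentum map $J:\mathcal F\to\mathcal A^*$ of Proposition 2.2. Along every path $\phi_s$,*
$$J(\phi_1)-J(\phi_0)=-\int_0^1\omega\bigl(\partial_s\phi_s,\,d\phi_s(\cdot)\bigr)\,ds\in E/\Lambda(P).$$
2. *Let $b_1(M)>0$. Such a momentum map exists for every $P$ if and only if $\Pi_g$ is discrete for every $g\in G$. A classical momentum map exists for every $P$ if and only if all $\Pi_g$ vanish.*
3. *If $b_1(M)=0$, the statements of (2) hold with the single group $\mathrm{Hol}$ in place of the groups $\Pi_g$.*
4. *If $G$ has finitely many components, then all $\Pi_g$ are discrete (respectively zero) if and only if $\mathcal T$ and $\mathrm{Hol}$ are discrete (respectively zero).*

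*Proof.* Part (1) is Proposition 2.2 combined with (3.1).

Proposition 3.3(3) for $M=S^1$ gives $\Pi_e=\mathcal T\times\mathrm{Hol}$. In particular, $\mathrm{Hol}$ is discrete, or zero, whenever $\Pi_e$ is. Sufficiency in (2) and (3) now follows from Proposition 3.3(1). Necessity in (2) follows from Proposition 3.3(2), and in (3) from Proposition 3.3(3).

In (4), one implication follows from $\Pi_e=\mathcal T\times\mathrm{Hol}$. Conversely, let $\mathcal T$ and $\mathrm{Hol}$ be discrete. We have $\nu(\Lambda(P))\subset\mathrm{Hol}$, so Proposition 3.3(4) and (D) show that every $\Lambda(P)$ is discrete. Applying this to the bundles $P_g$ over $S^1$ shows that every $\Pi_g$ is discrete. The same argument applies to vanishing. ∎

**Remark 3.5** (Comparison with [DR20]). Suppose that $N$ has a $G$-equivariant prequantization. Then $\mathrm{Hol}=0$. Modulo $\mathbb Z$, the area of a $g$-twisted torus is the difference of the holonomies of $\ell$ and $g\ell$, and these holonomies agree. Hence $\Pi_g\subset\mathbb Z\times\{0\}$, and Theorem 3.4 applies. By Proposition 2.2, the momentum map of Diez and Ratiu is a homomorphic image of $J$.

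Their target $\Gamma(\mathrm{Ad}^*P)\times\hat H^2(M,\mathrm U(1))$ has identity component $E/H^1(M;\mathbb Z)$. The proof above shows that, in case (a) with $b_1(M)>0$, a possibly non-equivariant momentum map into this group exists for all $P$ exactly when all $\Pi_g$ lie in $\mathbb Z\times\{0\}$.

**Remark 3.6** (Lifts of diffeomorphisms). Let $\chi:\mathrm{Diff}_\mu(M)\to\mathrm{Aut}_\mu(P)$ be a homomorphic lift. The period group of the induced action is the restriction of $\Lambda(P)$ along $\chi$. If $\mathrm{Hol}=0$, then $\Lambda(P)\subset H^1(M;\mathbb R)$, where this restriction is the identity. The criterion for $\mathrm{Diff}_\mu(M)$ is then the same as for $\mathrm{Aut}_\mu(P)$.

**Corollary 3.7** (The full automorphism group). *Let $N$ be closed and let $\omega$ be a real multiple of an integral form. For every symplectic fiber bundle $F\to M$ with fiber $N$, the action of $\mathrm{Aut}_{\mu,\omega}(F)$ on the space of sections has an equivariant momentum map with values in an Abelian dual group.*

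*Proof.* We are in case (b). The forms $\xi^*\lrcorner\,\omega$ run through all closed $1$-forms on $N$. Thus $\mathrm{Hol}$ is the image of $H_1(N;\mathbb Z)$ in $H_1(N;\mathbb R)$, a lattice.

Let the periods of $\omega$ lie in $c\mathbb Z$, and let $k\geq1$ annihilate the torsion of $H_1(N;\mathbb Z)$. An element $(A,0)\in\Pi_g$ is the period of an integer combination $C$ of $g$-twisted tori. We have $\partial C=z-gz$ for a $1$-cycle $z$ of zero flux, so $kz=\partial S$ for an integral $2$-chain $S$. The chain $kC-S+gS$ is a cycle. Its area is $kA$, because $g$ preserves $\omega$. Hence
$$\Pi_g\cap(\mathbb R\times\{0\})\subset\tfrac ck\,\mathbb Z\times\{0\}\qquad\text{for all }g. \tag{3.2}$$
By (D), every $\Pi_g$ is discrete, and Theorem 3.4 applies. ∎

The bundle $F$ is not assumed to be Hamiltonian, and no closed extension of $\omega$ to $F$ is required.

### 3.4 Momentum map over a symplectic base

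Let $(M,\sigma)$ be symplectic of dimension $2n$, with $\mu=\sigma^n/n!$. The period group $\Lambda_\sigma(P)$ of $\mathrm{Aut}_\sigma(P)$ is the restriction of $\Lambda(P)$ to $\mathfrak{aut}_\sigma(P)$.

A class in $H^1_{\rm inv}(P)$ that restricts to zero annihilates all vertical vector fields, so it comes from $M$. For a $1$-form $\beta$ on $M$ we have
$$\beta(X)\,\sigma^n=n\,\beta\wedge(X\lrcorner\,\sigma)\wedge\sigma^{n-1},$$
and $X\lrcorner\,\sigma$ runs through all closed $1$-forms. By Poincaré duality, the kernel of the restriction is therefore $\ker L$. Consequently $\nu$ descends to $\Lambda_\sigma(P)$, and
$$\nu(\Lambda_\sigma(P))\subset\mathrm{Hol},\qquad \Lambda_\sigma(P)\cap\ker\nu\cong L\bigl(\Lambda(P)\cap H^1(M;\mathbb R)\bigr), \tag{3.3}$$
where the isomorphism is linear.

We call $\ker L$ *rational* if it is spanned by integral classes. This is equivalent to the discreteness of $LH^1(M;\mathbb Z)$, since both conditions say that the rank of this group equals the dimension of its span. It holds if $\sigma$ is integral. It also holds if $M$ is Kähler, since then $\ker L=0$ by the hard Lefschetz theorem.

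**Theorem 3.8** (Existence in the symplectic case). *Let $(M,\sigma)$ be a closed connected symplectic manifold.*

1. *If $L$ is injective, Theorem 3.4 holds for $\mathrm{Aut}_\sigma(P)$, with no integrality assumption on $\sigma$.*
2. *Let $G$ have finitely many components. Then $\mathrm{Aut}_\sigma(P)$ has a momentum map with values in an Abelian dual group, for every $P$, if and only if $\mathrm{Hol}$ and $\mathcal T\cdot LH^1(M;\mathbb Z)$ are discrete. It can then be chosen equivariant. A classical momentum map exists for every $P$ if and only if both groups vanish.*
3. *Let $\ker L$ be rational. Suppose that $N$ has a $G$-equivariant prequantization, or that $N$ is as in Corollary 3.7 and $G=\mathrm{Diff}_\omega(N)$. Then $\mathrm{Aut}_\sigma(P)$ has an equivariant momentum map with values in an Abelian dual group, for every $P$.*

*Proof.* In (1), restriction is injective on $H^1_{\rm inv}(P)$.

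In (2), Proposition 3.3(3) identifies the period group of the trivial bundle with $\bigl(\mathcal T\cdot LH^1(M;\mathbb Z)\bigr)\times\mathrm{Hol}$, which gives necessity. Sufficiency follows from (3.3), Proposition 3.3(4) and (D).

In (3), $\mathrm{Hol}$ is discrete. By Remark 3.5 or (3.2), there is a single $c'\in\mathbb R$ with $\Pi_g\cap(\mathbb R\times\{0\})\subset c'\mathbb Z\times\{0\}$ for all $g$. Lemma 3.2(3) then gives $\Lambda(P)\cap H^1(M;\mathbb R)\subset c'H^1(M;\mathbb Z)$. Apply (3.3) and (D).

In each case, Proposition 2.2 completes the proof. ∎

If $\mathcal T\neq0$ and $L\ne0$, the group $\mathcal T\cdot LH^1(M;\mathbb Z)$ is discrete exactly when $\mathcal T$ is discrete and $\ker L$ is rational.

**Remark 3.9.** The equivariance in Theorem 3.8 needs the action constructed in Proposition 2.2, even for integral $\sigma$. The map $\phi\mapsto-\phi^*h_\Gamma\star h_\sigma^{n-1}$ of [DR20, §3.2.4] is in general not equivariant under pull-back of differential characters when $n\ge2$, because $h_\sigma$ is not invariant. For $M=N=T^4$ with the standard form, $\phi=\mathrm{id}$ and a translation by $v$, the two sides differ by the character of $\pm(v\lrcorner\,\sigma)\wedge\sigma$. This character is non-zero for small $v\neq0$.

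### 3.5 Non-Abelian dual groups

Definition 2.1 allows arbitrary dual groups, so one may ask whether a non-Abelian one can get around the criterion. The form $\delta J=\alpha$ is closed and satisfies the Maurer–Cartan equation. Therefore
$$[\alpha_\phi(Z_1),\alpha_\phi(Z_2)]=0\quad\text{in }\mathfrak h \tag{3.4}$$
for tangent vectors at the same point $\phi$. The difficulty is to compare values at different points.

**Theorem 3.10.**

1. *The action of $\mathrm{Diff}_\mu(M)$ on $C^\infty(M,N)$ has a momentum map with values in some dual group, not assumed Abelian or regular, if and only if $\mathcal T\cdot H^1(M;\mathbb Z)$ is discrete. The same holds for $\mathrm{Diff}_\sigma(M)$ and $\mathcal T\cdot LH^1(M;\mathbb Z)$.*
2. *Let $G$ be finite-dimensional and $b_1(M)>0$. If $\mathrm{Aut}_\mu(M\times G)$ has a momentum map with values in a regular dual group, then the areas of spheres in $N$ form a discrete group.*

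*Proof of (1).* The groups in the statement are the period groups $\Lambda$, so sufficiency is Proposition 2.2. Conversely, let $J$ be a momentum map into $H$. For $\beta\in\Omega^1(M)$, write $q(\beta)$ for the functional $X\mapsto\int_M\beta(X)\mu$ on the acting Lie algebra.

Darboux's theorem gives an embedded square $(-\varepsilon,\varepsilon)^2\subset N$ on which $\omega=dx\wedge dy$. For a map $\phi=(x,y)$ into this square, (3.1) reads
$$\alpha_\phi(f,f')=-q(f\,dy-f'\,dx).$$
By (3.4), $q(f\,dy)$ and $q(f'\,dx)$ commute. By scaling, this holds for arbitrary functions $f,f',x,y$ on $M$. Hence $W=q(\Omega^1(M))$ is an Abelian subalgebra of $\mathfrak h$.

We construct an exponential map on $W$. Let $(y_1,\dots,y_r)$ be an embedding of $M$ into $(-\varepsilon,\varepsilon)^r$. Put $f_i(\beta)=\beta(\operatorname{grad}y_i)$ for the induced metric, so that $\beta=\sum f_i(\beta)\,dy_i$. On the convex open set $U=\{\beta:\max_M|f_i(\beta)|<\varepsilon\text{ for all }i\}$, define
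$$e(\beta)=\prod_{i=1}^r J(0,y_i)^{-1}J\bigl(-f_i(\beta),y_i\bigr).$$
The $i$-th factor has logarithmic derivative $\dot\beta\mapsto q(f_i(\dot\beta)\,dy_i)$, with values in $W$. By (A3) it acts trivially on $W$, so the product rule (A1) gives $\delta e=q$.

For the same reason, $\beta\mapsto e(\beta/k)^k$ has logarithmic derivative $q$ on $kU$. By uniqueness (A2), these maps fit together to a smooth map $e:\Omega^1(M)\to H$ with $\delta e=q$ and $e(0)=1$. Uniqueness also shows that $e$ is a homomorphism and is trivial on $\ker q$.

For a loop $\gamma$ in $C^\infty(M,N)$, put $B(s)=-\int_0^s\omega(\partial_r\gamma_r,d\gamma_r(\cdot))\,dr$. The curves $J(\gamma_s)$ and $J(\gamma_0)\,e(B(s))$ have the same initial value and logarithmic derivative. Hence $e(\beta_\gamma)=1$.

Let $V\subset W$ be the image of the closed forms, a finite-dimensional space. The map $e$ induces a smooth homomorphism $V\to H$ with injective derivative, and $\Lambda$ lies in its kernel. This kernel is a closed subgroup of $V$ containing no line, so it is discrete.

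*Proof of (2).* Choose $a:M\to S^1$ representing a non-zero class $z\in H^1(M;\mathbb R)$. Restrict $J$ to the maps $x\circ a$, where $x$ is a loop in $N$. By (3.1), the restricted form is
$$\alpha_x(Z)=\theta_x(Z)+\lambda_x(Z)\,z,\qquad\lambda_x(Z)=-\oint\omega(Z,\dot x)\,dt.$$
Here $\theta_x(Z)$ is the $\mathfrak g^*$-valued function $t\mapsto\omega(Z(t),(\cdot)^*)$, pulled back by $a$.

We first show that $z$ lies in $\mathfrak h$ and commutes with all values of this form. Values on vectors supported in disjoint closed arcs commute by (3.4), because a single loop agrees with the two given loops near the respective arcs.

Given an arc $I$, choose $x$ and $Z$ with $\operatorname{supp}Z\subset I$ and $\lambda_x(Z)=1$. The functionals $\omega(v,(\cdot)^*)$ with $v\in TN$ span a subspace of $\mathfrak g^*$. Choose a basis of it given by vectors $v_k\in T_{x_k}N$, and regard each $x_k$ as a constant loop. Then $\theta_x(Z)=\sum\theta_{x_k}(f_kv_k)$ for functions $f_k$ supported in $I$. Since $\lambda$ vanishes at constant loops,
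$$z=\alpha_x(Z)-\sum_k\alpha_{x_k}(f_kv_k).$$
Thus $z$ is a combination of values on vectors supported in any prescribed arc. A partition of unity on $S^1$ proves the claim.

For $\chi\in C^\infty(S^1)$, consider the smooth $\mathfrak h$-valued form
$$\theta^\chi_x(Z)=\theta_x(\chi Z)=\alpha_x(\chi Z)-\lambda_x(\chi Z)z.$$
It is closed because the forms $\xi^*\lrcorner\,\omega$ are closed. Its values at a common point commute. Hence it satisfies the Maurer–Cartan equation.

Represent a given class in $\pi_2(N)$ by a map $u:T^2\to N$ with $u(s,t)=x_0$ for $t\notin[\frac14,\frac34]$. Choose $\chi$ supported in $(\frac18,\frac78)$ and equal to $1$ on $[\frac14,\frac34]$. Choose a smooth function $\varrho:S^1\to[0,1]$ with $\varrho(t)=t$ on $[\frac18,\frac78]$. Consider the loops of loops
$$\gamma_s=u(s,\cdot),\qquad\gamma'_s=u(s,\varrho(\cdot)).$$
The second is contracted by $u(s,r\varrho(\cdot))$, $0\le r\le1$. Moreover, $\theta^\chi$ along $\gamma'$ equals $\theta$ along $\gamma$. By (A4), there is a closed curve $k$ in $H$, starting at $1$, with $\delta k=\theta(\dot\gamma)$. By (A1)–(A3),
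$$J(\gamma_0\circ a)^{-1}J(\gamma_s\circ a)=k(s)\exp\Bigl(z\int_0^s\lambda(\dot\gamma)\Bigr).$$
At $s=1$ this gives $\exp\bigl(-z\int u^*\omega\bigr)=1$. The areas of spheres thus lie in the kernel of $\tau\mapsto\exp(\tau z)$, which is discrete. ∎

For simply connected $N$ we have $\mathrm{Hol}=0$, and $\mathcal T$ consists of the areas of spheres. If, in addition, $G$ is finite-dimensional with finitely many components, the criterion of Theorem 3.4 is therefore necessary for all regular dual groups.

More generally, suppose that such a group $G$ acts with a momentum map, and let $b_1(M)>0$. The theorem of [DR20] asserts existence both for $\mathrm{Aut}_\mu(P)$ and for all lifts of $\mathrm{Diff}_\mu(M)$. By Remark 3.6 and Theorem 3.10(1), this combined conclusion holds for all $P$, with some choice of dual groups, exactly when $\mathcal T$ is discrete.

We do not know whether Theorem 3.10(2) extends from spheres to tori. The condition on $\mathrm{Hol}$, however, does depend on commutativity.

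**Example 3.11.** Let $N$ be a closed surface of genus two, so that $\mathcal T=0$. Choose disjoint annuli $A_1,A_2$ with connected complement and coordinates $(x,y)\in(0,1)\times S^1$, and an area form equal to $dx\wedge dy$ on each of them.

Let $K$ be the group of matrices $\left(\begin{smallmatrix}p&w\\0&1\end{smallmatrix}\right)$ with $p>0$. Its Maurer–Cartan form is $(dp/p,\,dw/p)$. Choose loops $k_1,k_2:[0,1]\to K$, equal to $1$ near the endpoints, on which $\oint dw/p$ equals $1$ and $\sqrt2$. Define $k:N\to K$ to be $k_i(x)$ on $A_i$ and $1$ elsewhere.

The equation $\xi^*\lrcorner\,\omega=-\langle\delta k,\xi\rangle$ defines commuting vector fields of the form $f(x)\partial_y$. They give a symplectic action of $G=\mathbb R^2$ with
$$\mathrm{Hol}=\{0\}\times(\mathbb Z+\sqrt2\,\mathbb Z).$$
Every principal $G$-bundle is trivial, and by Proposition 3.3(3) no Abelian dual group admits a momentum map. However, $\mathrm{Diff}_\mu(M)$ has a classical momentum map $J_0$, since $\mathcal T=0$. By (3.1), $\phi\mapsto(k\circ\phi,J_0(\phi))$ is a momentum map for $\mathrm{Aut}_\mu(M\times G)$ with values in $C^\infty(M,K)\times\Omega^1(M)/d\Omega^0(M)$.

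## 4 Applications

### 4.1 Trivial bundles

Diez and Ratiu ask for the minimal conditions under which the obstruction to a classical momentum map vanishes [DR20, §3.2.3]. For trivial bundles, Proposition 3.3(3) gives the answer: *$\mathrm{Diff}_\mu(M)$ has a classical momentum map on $C^\infty(M,N)$ if and only if $b_1(M)=0$ or every torus in $N$ has zero area.*

**Example 4.1** (Dense periods on the fiber). Let $N=\Sigma\times\Sigma$, where $\Sigma$ has genus two and the factors have areas $1$ and $\sqrt2$. Every map $T^2\to\Sigma$ has degree zero, so $\mathcal T=0$. For every $M$ there are thus a classical momentum map and an equivariant one with values in $\mathcal A^*$, although the periods of $\omega$ are dense.

The target $\hat H^2(M,\mathrm U(1))$ cannot replace $\mathcal A^*$ here. Take $M=\Sigma\times S^1$, and suppose that $J'$ is a momentum map into this group that is equivariant under pull-back. By (3.1), the $2$-form $\operatorname{curv}J'(\phi)+\phi^*\omega$ is locally constant in $\phi$. It is then invariant under the identity component of $\mathrm{Diff}_\mu(M)$. Since $\mathrm{SL}(3,\mathbb R)$ fixes no non-zero $2$-form, it vanishes. So $\phi^*\omega$ has integral periods for every $\phi$, which fails for the projection to the factor of area $\sqrt2$.

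**Example 4.2** (An obstruction on the base). Let $M$ be the Kodaira–Thurston manifold [Thu76]. It has a coframe $e_1,\dots,e_4$ with $de_3=e_1\wedge e_2$, in which $e_1,e_2,e_4$ are closed and form a basis of $H^1(M;\mathbb Z)$. The form
$$\sigma=(e_1+\sqrt2\,e_2)\wedge e_3+e_2\wedge e_4$$
is symplectic. The class $v=[e_1\wedge e_2\wedge e_3]$ is non-zero, while $e_1\wedge e_2\wedge e_4=d(e_3\wedge e_4)$. Hence $Le_1=\sqrt2\,v$ and $Le_2=-v$.

By Theorem 3.10(1), the action of $\mathrm{Diff}_\sigma(M)$ on $C^\infty(M,S^2)$ has no group-valued momentum map for any dual group. The larger group $\mathrm{Diff}_\mu(M)$ does have one.

### 4.2 Torus bundles

Let $G=\mathbb R^{2k}$ act by translations on $N=\mathbb R^{2k}/\mathbb Z^{2k}$, with a constant symplectic form. This action has no classical momentum map. The group $\mathrm{Hol}$ is a lattice, and $\mathcal T$ is generated by $\omega(\mathbb Z^{2k},\mathbb Z^{2k})$. For $b_1(M)>0$, the criterion of Theorem 3.4 therefore holds exactly when $\omega$ is a real multiple of an integral form.

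The twisting in the definition of $\Pi_g$ cannot be omitted. Let $N=T^2$ have area $1$, and let $G=\mathbb Z$ be generated by the translation $g$ by a vector $v\notin\mathbb Q^2$. Then $\mathcal T=\mathbb Z$ and $\mathrm{Hol}=0$. But the twisted tori $u(s,t)=s\lambda+t(v+\lambda')$, with $\lambda,\lambda'\in\mathbb Z^2$, show that $\Pi_g$ contains the dense group $\mathbb Z+\omega(\mathbb Z^2,v)$.

### 4.3 Gauge theory

Let $P$ be a principal bundle with compact structure group $G$ over $(M,\sigma)$. In [DR20, §4.4], the connections on $P$ are realized as sections of a bundle associated with the jet prolongation of $P$. Its fiber $\mathrm{Hom}(\mathbb R^{2n},\mathfrak g)$ has a non-equivariant momentum map, so their main theorem does not apply.

The fiber is a vector space, so $\mathcal T=0$ and $\mathrm{Hol}=0$. By Theorem 3.8, the automorphism group of the prolongation has a classical momentum map, and hence so does $\mathrm{Aut}_\sigma(P)$. This existence statement also follows from the result on contractible phase spaces in [DR24].

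Diez and Ratiu further ask for the class in $H^3(M;\mathbb Z)$ that obstructs lifting the prolongation of $P$ to their central extension of its structure group. This class is always zero. Any connection reduces the prolongation to $\mathrm{Sp}(2n,\mathbb R)\times G$. Their defining cocycle is trivial on this subgroup, so extending the structure group of the reduction gives the lift.

## Appendix: Notations and conventions

Smoothness is understood in the locally convex sense of [Nee06], and all model spaces are Hausdorff. We write $S^1=\mathbb R/\mathbb Z$ and orient $S^1\times[0,1]$ by $ds\wedge dt$. Paths and chains are piecewise smooth and are reparametrized when necessary. The group $H^1(M;\mathbb Z)$ is regarded as a lattice in $H^1(M;\mathbb R)$.

For a smooth map $f$ into a Lie group $H$, we write $\delta f=f^{-1}df$. We use the following standard facts [Nee06, Chapters II and III].

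- **(A1)** $\delta(ff')=\mathrm{Ad}_{f'}^{-1}\delta f+\delta f'$, and $\delta f$ satisfies the Maurer–Cartan equation $d\,\delta f+\frac12[\delta f\wedge\delta f]=0$.
- **(A2)** Two maps on a connected manifold with the same logarithmic derivative differ by a constant left factor.
- **(A3)** If $c$ is a curve with $c(0)=1$ and $[\delta c,w]=0$, then $\mathrm{Ad}_{c(t)}w=w$. This follows from $\frac d{dt}\mathrm{Ad}_{c}w=\mathrm{Ad}_c[\delta c,w]$.
- **(A4)** If $H$ is regular, it has a smooth exponential map, and every Maurer–Cartan form on a simply connected manifold is a logarithmic derivative [Nee06, Theorem III.1.2]. In particular, such a form has trivial holonomy along every contractible loop.
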